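\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal B}\newcommand{\cM}{\mathcal M}\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}\newcommand{\cQ}{\mathcal Q}\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}\newcommand{\cF}{\mathcal F}\newcommand{\cK}{\mathcal K}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}\DeclareMathOperator{\ind}{ind}

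\begin{document}
\title{A Weyl Law for Dirac Points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We count the conical singularities ({\it Dirac points}) in the dispersion surfaces of a two-dimensional Schr\"odinger operator with an even periodic potential. The potential may be large and needs no rotational symmetry; we assume only that its Fourier coefficients decay in a regular way. Let $n(E)$ be the asymptotic number of bands below energy $E$. For Gevrey potentials on any lattice, the honeycomb lattice included, and for almost every coupling constant, there are at least $(1-o(1))\,n(E)^2$ Dirac points below $E$. For almost every lattice the same bound holds at every non-zero coupling, also for Coulomb centers and for arrays of discs. For these the count is asymptotically equal to $n(E)^2$, once exponentially degenerate cones are left out. The Dirac points correspond to the triangles of the dual lattice and are uniformly distributed in the Brillouin zone.
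\end{abstract}

\section{Introduction and Outline}

This paper concerns the band structure of
\[
H^{(\eps)}=-\Delta+\eps V(x),\qquad x\in\R^2,
\]
where $V$ is real, even, and periodic with respect to a lattice $\Lambda$ with period cell $\Omega$. The spectrum is swept out by the band dispersion functions $\mu_1(k)\le\mu_2(k)\le\dots$, as the quasi-momentum $k$ ranges over the Brillouin zone $\cB$. A {\it Dirac point} is a pair $(k_\star,E_\star)$ at which two consecutive dispersion surfaces meet in a cone:
\begin{equation}\label{cone}
\mu_\pm(k_\star+\kappa)=E_\star+w\cdot\kappa\pm\sqrt{\cQ(\kappa)}+O(|\kappa|^2),
\end{equation}
with $\cQ$ a positive definite quadratic form. Such points govern the electronic properties of graphene and the optics of its photonic analogues.

Fefferman and Weinstein \cite{FW} proved that a generic honeycomb lattice potential has Dirac points at the vertices of $\cB$, for all $\eps$ outside a closed countable set. They also proved that these points survive small even perturbations. The rotation by $2\pi/3$ is thus used to find the cones, but is not needed to keep them. The explanation goes back to von Neumann, Wigner and Herring \cite{vNW,Herring}. For even $V$ the Bloch Hamiltonian is a real symmetric matrix, so a double eigenvalue imposes two conditions, and $k$ supplies two parameters. This rule shows that Dirac points are possible in every crystal with a center of inversion. It does not tell us whether a given crystal has any, where they are, or how many there are.

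Earlier work locates Dirac points in one of three ways:
\begin{enumerate}
\item by symmetry, at special quasi-momenta \cite{Grushin,FW,BC,FLW,LWZ}; see \cite{DL} for a general framework. Finitely many quasi-momenta can carry only $O(E)$ Dirac points below energy $E$;
\item by perturbing a degeneracy that symmetry provides \cite{FW,CW}; see \cite{LW} for Weyl points in three dimensions;
\item in finite-dimensional models \cite{AH,Akashi}; see \cite{Drouot} for the genericity of cones in families of matrices.
\end{enumerate}
The closest of these to the present paper is \cite{Akashi}. There it is observed, in the nearly free electron approximation, that the $3\times3$ matrix describing three degenerate plane waves has a Dirac point, and that the signs of the couplings decide which two bands meet. The problem of counting conical intersections was raised by Berry and Wilkinson \cite{BW}, who studied it numerically and heuristically for triangular billiards. We know of no earlier counting law for the Dirac points of a periodic operator.

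We prove such a law here, with no restriction on the size of the potential. Set
\[
n(E)=\frac{|\Omega|\,E}{4\pi};
\]
by Weyl's law this is asymptotically the number of bands below $E$. We assume that $V$ has a {\it regular tail}: its Fourier coefficients are bounded by a standard weight, and most of them are not much smaller than that weight (Definition \ref{tail}). We prove three things.
\begin{enumerate}
\item {\it Theorem \ref{thmA}. Let $\Lambda$ be any lattice and let $V$ have a regular tail of Gevrey type. For almost every $\eps$, the operator $H^{(\eps)}$ has at least $(1-o(1))\,n(E)^2$ Dirac points below energy $E$, one for almost every triangle of the dual lattice. Their quasi-momenta are uniformly distributed in $\cB$.} This applies to a class of honeycomb lattice potentials. For these, the Dirac points at the vertices of $\cB$ are therefore a vanishing fraction of all Dirac points.
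\item {\it Theorem \ref{thmB}. For almost every lattice, the same holds for all potentials with regular tails and all $\eps\ne0$. If the tail is a power, then the number of Dirac points below $E$ which are not exponentially degenerate equals}
\[
n(E)^2+O(E^{2-c}),\qquad c>0 .
\]
The leading term depends neither on the potential nor on the shape of the lattice.
\item {\it Corollary \ref{corC}. If in addition the Fourier coefficients are eventually of one sign, then for all $n$ outside a set of density zero the $n^{th}$ and $(n+1)^{st}$ surfaces meet in $(2+o(1))\,n$ such Dirac points.}
\end{enumerate}

These results have limits. They concern high energies, and the tilt $w$ in \eqref{cone} may exceed the slope of the cone; nothing is claimed about the Fermi level. The upper bound does not count cones whose slope, or whose distance to a third band, is exponentially small. Some hypothesis on $V$ is necessary, since a potential depending on one variable has no Dirac points, but ours excludes trigonometric polynomials. Finally, we do not settle the question of \cite{FW} whether a non-zero coupling can be exceptional at the vertices of $\cB$.

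Section \ref{sec2} defines Dirac points and regular tails. In section \ref{sec3} we count the triple crossings of the free dispersion surfaces. Section \ref{sec4} reduces the construction of a Dirac point to estimates on a $3\times3$ matrix. The main theorems are stated in section \ref{sec5}. Section \ref{sec6} treats arbitrary lattices, by arithmetic and by the exclusion of a null set of couplings. Section \ref{sec7} treats almost every lattice, and section \ref{sec8} proves the upper bound.

\subsection{Notation}
\begin{enumerate}
\item $\la\gamma\ra=(1+|\gamma|^2)^{1/2}$. The transpose of a matrix $J$ is $J^t$.
\item $\ind B$ is the number of negative eigenvalues of a self-adjoint operator $B$.
\item For $E\ge4$, the {\it scale} of $E$ is the power of two, $R$, with $R^2\le E<4R^2$. Estimates at scale $R$ are asserted for large $R$.
\item $C$ and $c$ are positive constants which may change from line to line. They may depend on $\Lambda$, $V$ and $\eps$, but not on $R$.
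\item In formulas involving a triangle, $\{i,j,l\}=\{1,2,3\}$.
\end{enumerate}

\section{Periodic Potentials and Potentials with Regular Tails}\label{sec2}

\subsection{Floquet-Bloch theory}
Let $\Lambda^*$ be the dual lattice, and identify $\cB$ with $\R^2/\Lambda^*$. We write $V=\sum_{\gamma\in\Lambda^*}V_\gamma e^{i\gamma\cdot x}$. Since $V$ is real and even, $V_\gamma=V_{-\gamma}\in\R$. A constant only shifts the energy, so we take $V_0=0$. The numbers $\mu_n(k)$ are the eigenvalues of the real symmetric matrix
\[
H(k)_{\gamma\gamma'}=|k+\gamma|^2\delta_{\gamma\gamma'}+\eps V_{\gamma-\gamma'},\qquad\gamma,\gamma'\in\Lambda^*;
\]
see \cite{Kuchment}. Our potentials satisfy $|V_\gamma|\le C\la\gamma\ra^{-1}$. Then $\la\gamma\ra^{-1}V_{\gamma-\gamma'}\la\gamma'\ra^{-1}$ is a Hilbert-Schmidt matrix, so $V$ is a form-compact perturbation of the Laplacian on the torus. Hence $H(k)$ is an analytic family with compact resolvent, and $\mu_n(k)\le Cn$. For complex $k$ we read $|k+\gamma|^2$ as $(k+\gamma)\cdot(k+\gamma)$.

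\subsection{Dirac points}
Let $E_\star$ be an eigenvalue of $H(k_\star)$ of multiplicity exactly two. The restriction of the form $\kappa\cdot\nabla_kH(k_\star)$ to the eigenspace has eigenvalues $w\cdot\kappa\pm\sqrt{\cQ(\kappa)}$, where $w\in\R^2$ and $\cQ\ge0$ is a quadratic form. First order perturbation theory gives \eqref{cone}.

\begin{definition}
We call $(k_\star,E_\star)$ a {\it Dirac point} if $\cQ$ is positive definite. Its {\it opening} is the least of three numbers: $1$, $\min_{|\kappa|=1}\sqrt{\cQ(\kappa)}$, and the distance from $E_\star$ to the rest of the spectrum of $H(k_\star)$.

We let $\cN(E)$ be the number of Dirac points with $k_\star\in\cB$ and $E_\star\le E$. For $b>0$, we let $\cN_b(E)$ be the number of those whose opening is at least $\exp(-\la E_\star\ra^b)$.
\end{definition}

The Dirac points of bounded energy and of opening at least $\delta>0$ form a compact discrete set. So $\cN_b(E)$ is finite.

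\subsection{Potentials with regular tails}
We use the weights
\[
\rho(\gamma)=\la\gamma\ra^{-\alpha}\exp(-\sigma\|\gamma\|^s),\qquad\alpha\ge1,\quad\sigma\ge0,\quad0<s\le1,
\]
where $\|\cdot\|$ is any norm on $\R^2$. Since $\|\cdot\|^s$ is subadditive,
\begin{equation}\label{weight}
\rho(\gamma)\,\rho(\gamma')\le\frac{C\,\rho(\gamma+\gamma')}{\min(\la\gamma\ra,\la\gamma'\ra)} .
\end{equation}

\begin{definition}\label{tail}
A real, even, periodic potential $V$ has a {\it regular tail} if there are a weight $\rho$ and constants $C,c>0$ and $0<c_0\le\frac1{100}$ such that
\begin{enumerate}
\item $|V_\gamma|\le C\rho(\gamma)$ for all $\gamma$;
\item the set $\cZ=\{\gamma\ne0:|V_\gamma|<c\,|\gamma|^{-1/100}\rho(\gamma)\}$ has $O(r^{2-c_0})$ points in $|\gamma|\le r$.
\end{enumerate}
The tail is a {\it power} if $\sigma=0$. It is of {\it Gevrey type} if $\sigma>0$ and $s<1$.
\end{definition}

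The definition is invariant under multiplication of $V$ by $\eps\ne0$ and under uniform strain, that is, under linear changes of variable.

\begin{remark}[Examples]
Let $V(x)=\sum_{v\in\Lambda}U(x-v)$, minus its mean, so that $V_\gamma=\hat U(\gamma)/|\Omega|$ for $\gamma\neq0$.
\begin{enumerate}
\item {\it Screened Coulomb centers.} For $U=-e^{-m|x|}/|x|$ we have $\hat U=-2\pi(m^2+|\xi|^2)^{-1/2}$. The tail is a power, $\alpha=1$, and $\cZ$ is empty. The cusp $U=-e^{-|x|}$ is similar, with $\alpha=3$.
\item {\it Discs.} For the indicator function of a disc of radius $a$, $\hat U=2\pi aJ_1(a|\xi|)/|\xi|$ and $\alpha=3/2$. The part of $\cZ$ with $|\gamma|\sim r$ lies in $O(r)$ annuli of width $O(r^{-1/100})$. The classical $O(r^{2/3})$ error bound for lattice points in a disc gives $c_0=1/100$.
\item {\it Smooth atoms.} The radial Schwartz function with $\hat U=-\la\xi\ra^{-1}\exp(-\la\xi\ra^s)$, $s<1$, gives a tail of Gevrey type.
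\item {\it Honeycomb structures.} Place one of these atoms at each of the two sites $\pm x_A$ of a honeycomb, where $3x_A\in\Lambda$. This multiplies $V_\gamma$ by $2\cos(\gamma\cdot x_A)\in\{2,-1\}$, and the tail stays regular. With smooth atoms we obtain honeycomb lattice potentials in the sense of \cite{FW}.
\end{enumerate}
A power tail stays regular when any smooth, real, even periodic function of mean zero is added to $V$.
\end{remark}

\section{Spectral properties of $H^{(0)}$: triple crossings and lattice triangles}\label{sec3}

For a point $p=(k,E)$ and $L>0$ put
\[
d_\gamma(p)=|k+\gamma|^2-E,\qquad S_L(p)=\{\gamma\in\Lambda^*:|d_\gamma(p)|\le L\}.
\]
The free dispersion surfaces are the sets $d_\gamma=0$. For real $p$ at scale $R$ and $L\le R$, the points of $S_L(p)$ lie within $L/R$ of the circle with center $-k$ and radius $\sqrt E$. Along a line, $d_\gamma$ is a monic quadratic in arc length. Therefore
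\begin{equation}\label{line}
\text{the points of $S_L(p)$ on any line lie in two intervals of length at most $C\sqrt L$.}
\end{equation}

A {\it triangle} $\tau$ is a set of three non-collinear points of $\Lambda^*$, taken modulo translation by $\Lambda^*$. The three corresponding free surfaces meet at exactly one point $p_\tau=(k_\tau,E_\tau)$: here $-k_\tau$ is the circumcenter and $\sqrt{E_\tau}$ is the circumradius. Let $j(\tau)$ be the number of points of $\Lambda^*$ strictly inside the circumscribed circle.

\begin{lemma}\label{coords}
Let $p_0$ be real, at scale $R$, and let $1\le\ell\le R^{1/10}$. Let $\gamma_1,\gamma_2,\gamma_3\in S_1(p_0)$ have mutual distances at least $R/\ell$. Then $d_i=d_{\gamma_i}$, $i=1,2,3$, are holomorphic coordinates on $\C^3$. If $|d_i(p)-d_i(p_0)|\le r\le1$ for all $i$, then
\[
R|k-k_0|+|E-E_0|\le Cr\ell^2 .
\]
\end{lemma}
\begin{proof}
An altitude of an inscribed triangle is the product of two sides divided by the diameter of the circle. Moving the vertices by $1/R$ changes the least altitude by $O(1/R)$. So all altitudes of our triangle are at least $cR/\ell^2$. Since $d_i-d_j=2k\cdot(\gamma_i-\gamma_j)+{\rm const}$, the $d_i$ determine $k$, and $|k-k_0|\le Cr\ell^2/R$. Finally, $E=|k+\gamma_1|^2-d_1$.
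\end{proof}

To study four points, we choose a basis and identify $\Lambda^*$ with $\Z^2$. The squared length becomes a positive quadratic form $Q$, and ``almost every lattice'' means Lebesgue almost every $Q$. Write $z\wedge z'$ for the determinant. Given $z_1=0,z_2,z_3,z_4\in\Z^2$, put
\[
\lambda_2=z_3\wedge z_4,\quad\lambda_3=z_4\wedge z_2,\quad\lambda_4=z_2\wedge z_3,\quad\lambda_1=-\lambda_2-\lambda_3-\lambda_4,\qquad\Gamma=\sum_j\lambda_jz_jz_j^t .
\]
Thus $|\lambda_j|$ is twice the area of the triangle omitting $z_j$. We have $\sum\lambda_j=0$ and $\sum\lambda_jz_j=0$. These relations and the Cauchy-Binet formula give
\begin{equation}\label{four}
\sum_j\lambda_jd_{z_j}(p)=\tr(Q\Gamma)\quad\text{for all }p,\qquad\det\Gamma=-\lambda_1\lambda_2\lambda_3\lambda_4 .
\end{equation}
Four distinct concyclic points have $\Gamma\ne0$ and $\tr(Q\Gamma)=0$. So in almost every lattice no four points are concyclic.

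\begin{proposition}\label{count}
\begin{enumerate}
\item If no four points of $\Lambda^*$ are concyclic, exactly $2(j+1)$ triangles have $j(\tau)=j$.
\item For every lattice, $\#\{\tau:E_\tau\le E\}=n(E)^2+O(E^{3/2})$.
\item For every lattice, the points $k_\tau$ with $E_\tau\le E$ become uniformly distributed in $\cB$ as $E\to\infty$.
\end{enumerate}
\end{proposition}

Counts like that in part 1 are familiar from higher order Voronoi diagrams; see \cite{Edels}. The proof uses the sampling method of Clarkson and Shor \cite{CS}.

\begin{proof}
1. Let $N_j$ be the number in question. Retain each point of $\Lambda^*$ independently with probability $u$. Almost surely, the triangles with retained vertices and no retained point inside their circumscribed circle tile the plane; this is the Delaunay triangulation. The expected sum of their angles at the origin is $2\pi u$. Each $\tau$ has three representatives with a vertex at the origin, and their angles there add up to $\pi$. Hence $2\pi u=\pi u^3\sum_jN_j(1-u)^j$ for $0<u<1$, and so $N_j=2(j+1)$.

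2. Since $j(\tau)=n(E_\tau)+O(\sqrt{E_\tau})$, part 1 proves the claim for almost every lattice. In general, each triangle is represented by six pairs $(z_2,z_3)$, the first vertex being $0$. The pairs with $E_\tau\le E$ are the points of $\Lambda^*\times\Lambda^*$ in $\sqrt E\,\mathcal U$, for a fixed bounded semi-algebraic set $\mathcal U\subset\R^4$. Their number is ${\rm vol}(\mathcal U)E^2/|\cB|^2+O(E^{3/2})$, by \cite{Davenport}. The generic case identifies ${\rm vol}(\mathcal U)$.

3. Fix $v\in\Lambda\setminus\{0\}$ and $\gamma\in\Lambda^*\setminus\{0\}$. The function $\phi(z_2,z_3)=v\cdot k_\tau$ is real-analytic on non-collinear pairs and homogeneous of degree one. Its derivative with respect to $z_3$ in the direction $\gamma$ is
\[
\phi'=-\frac{((k_\tau+z_3)\cdot\gamma)\,(v\cdot z_2^\perp)}{z_3\cdot z_2^\perp}.
\]
This is homogeneous of degree zero and non-constant for each orientation of the pair. So $\phi'\notin2\pi\Z$ almost everywhere. Split the sum of $e^{i\phi}$ over $\sqrt E\,\mathcal U$ into progressions $z_3+m\gamma$, $0\le m<L$. This gives
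\[
\limsup_{E\to\infty}E^{-2}\Big|\sum e^{i\phi}\Big|\le C\int_{\mathcal U}\Big|\frac1L\sum_{m<L}e^{im\phi'}\Big| .
\]
The right side tends to zero as $L\to\infty$, and Weyl's criterion applies.
\end{proof}

\section{Three resonant plane waves and conical singularities}\label{sec4}

\subsection{Schur complements}
Let $B$ be a symmetric matrix indexed by $I\subset\Lambda^*$, and let $A\subset I$ be finite. Suppose that the block $B_\perp$ indexed by $I\setminus A$ is invertible. Vectors and matrices on subsets of $I$ are extended by zero. For $u\in\C^A$ let $Ju$ be the vector that equals $u$ on $A$ and for which $BJu$ vanishes off $A$. The {\it Schur complement} $\cM$ of $B$ onto $A$ is defined by $BJu=\cM u$. Block elimination gives the following facts.
\begin{itemize}
\item[(S1)] $J$ maps $\ker\cM$ onto $\ker B$, and $\|Ju\|\ge\|u\|$.
\item[(S2)] If $B$ depends on parameters, then $d\cM=J^t(dB)J$.
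\item[(S3)] For every $\psi$ we have $\psi=J(\psi|_A)+B_\perp^{-1}B\psi$ and $\cM(\psi|_A)=J^tB\psi$.
\item[(S4)] If $B$ is real, then $\ind B=\ind\cM+\ind B_\perp$.
\item[(S5)] One may reduce first onto $S\supset A$, obtaining $J_1$ and $\cM_1$, and then reduce $\cM_1$ onto $A$, obtaining $J_2$. Then $J=J_1J_2$ and $B_\perp^{-1}=(B_{I\setminus S})^{-1}+J_1((\cM_1)_{S\setminus A})^{-1}J_1^t$.
\end{itemize}

\begin{lemma}\label{schur}
Let $B=\diag(a_\gamma)+W$, where $W_{\gamma\gamma}=0$ and $|W_{\gamma\gamma'}|\le C_0\rho(\gamma-\gamma')$. Suppose that $a_*=\inf_{\zeta\notin A}|a_\zeta|>0$, and put
\[
\theta=\sup_{\gamma\in I}\ \sum_{\zeta\in I\setminus A,\ \zeta\ne\gamma}\frac1{\la\gamma-\zeta\ra\,|a_\zeta|}.
\]
If $C_0\theta$ is small enough, then $B_\perp$ is invertible and
\[
\|B_\perp^{-1}\|\le2/a_*,\qquad|\cM_{\gamma\gamma'}-B_{\gamma\gamma'}|\le CC_0^2\theta\,\rho(\gamma-\gamma'),\qquad\|Ju-u\|_{\ell^1}\le CC_0\theta\|u\|_{\ell^1}.
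\]
If $B$ is real, then $\ind B_\perp$ is the number of negative $a_\zeta$, $\zeta\notin A$.
\end{lemma}
\begin{proof}
On $I\setminus A$, Schur's test with the vector $|a_\zeta|^{-1/2}$ shows that $|a|^{-1/2}W|a|^{-1/2}$ has norm at most $CC_0\theta\le1/2$. This gives the inverse and its bound. It also gives the index, since $\diag(a)+tW$ stays invertible on $I\setminus A$ for $0\le t\le1$.

Let $G$ be the diagonal matrix equal to $1/a_\zeta$ off $A$ and to $0$ on $A$. Then
\[
J=\sum_{n\ge0}(-GW)^n,\qquad\cM-B=\sum_{n\ge1}W(-GW)^n\quad\text{on }A .
\]
The column sums of $|GW|$ are at most $CC_0\theta$, which gives the bound on $J$. For $\gamma\in A$ and $\gamma'\in I$, \eqref{weight} gives
\[
\sum_{\zeta\ne\gamma'}\rho(\gamma-\zeta)\,|G_\zeta|\,\rho(\zeta-\gamma')\le C\theta\,\rho(\gamma-\gamma').
\]
By induction, $|(W(GW)^n)_{\gamma\gamma'}|\le C_0(CC_0\theta)^n\rho(\gamma-\gamma')$. Now sum over $n$.
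\end{proof}

Our first reduction keeps only the nearly resonant plane waves, as is usual in high energy perturbation theory \cite{Karpeshina}.

\begin{proposition}\label{first}
Let $p_0$ be real, at scale $R$. Let $\log^2R\le M\le R^{1/2}$ and $S=S_M(p_0)$. For complex $\eps$ in a fixed bounded set, and complex $p$ with
\[
R|k-k_0|+|E-E_0|\le cM,
\]
Lemma \ref{schur} applies to $B=H(k)-E$ and $A=S$, with $\theta\le C\log R/M$. The Schur complement is $\cM=\diag(d_\gamma(p))+T$, where $T$ is holomorphic in $(p,\eps)$ and
\[
|T_{\gamma\gamma'}-\eps V_{\gamma-\gamma'}|\le C|\eps|^2\,\frac{\log R}{M}\,\rho(\gamma-\gamma').
\]
\end{proposition}
\begin{proof}
We have $|k_0+\zeta|\le2R+|d_\zeta(p_0)|/R$. Hence $|d_\zeta(p)-d_\zeta(p_0)|\le\frac12|d_\zeta(p_0)|$ for $\zeta\notin S$, if $c$ is small. So it is enough to bound $\theta$ at $p_0$.

Let $t(\zeta)$ be the distance from $\zeta$ to the circle of $p_0$. For $\zeta\notin S$ we have $|d_\zeta|\ge\max(M,tR,t^2)$. For an integer $0\le m<R$, the set $m\le t<m+1$ has $O(R)$ lattice points, and $O(1+r)$ of them lie in any disc of radius $r$. So the sum of $\la\gamma-\zeta\ra^{-1}$ over this set is $O(\log R)$. These sets contribute at most $C\log R\,(M^{-1}+R^{-1}\log R)$ to $\theta$.

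Where $t\ge R$ we have $|d_\zeta|\ge c(R+|k_0+\zeta|)^2$, and a dyadic sum gives a contribution $O(1/R)$. Holomorphy follows from the uniform convergence of the series in Lemma \ref{schur}.
\end{proof}

\subsection{The $3\times3$ problem}

\begin{theorem}\label{three}
Let $A=\{\gamma_1,\gamma_2,\gamma_3\}$ and let $\eps$ be real. Let $y=(y_1,y_2,y_3)$ map an open set $\cP$ of points $p$ biholomorphically onto $\{|y_i|<r\}$, with real points corresponding to real points. Suppose that the Schur complement $h$ of $H(k)-E$ onto $A$ is defined and holomorphic on $\cP$, and that there
\begin{itemize}
\item[(h1)] $h_{ij}\ne0$ for $i\ne j$;
\item[(h2)] the functions $F_i=h_{ii}-h_{ij}h_{il}/h_{jl}$ satisfy $|F_i-y_i|\le r/20$.
\end{itemize}
Then $E$ is a multiple eigenvalue of $H(k)$ at exactly one real point $p_\star\in\cP$, and $p_\star$ is a Dirac point. At $p_\star$ we have $F=0$, and the non-zero eigenvalue of $h$ has the sign of $h_{12}h_{13}h_{23}$.

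Suppose moreover that at $p_\star$ the quantities $|h_{ij}|^{\pm1}$ $(i\neq j)$, $\|J\|$, $\|B_\perp^{-1}\|$ and $\|\partial k/\partial y\|$ are at most $1/\lambda$. Then the opening of $p_\star$ is at least $c\lambda^7$.
\end{theorem}
\begin{proof}
Put $v_i=1/h_{jl}$. Then
\begin{equation}\label{rankone}
h=h_{12}h_{13}h_{23}\,vv^t+\diag(F).
\end{equation}
The $2\times2$ minors show that $h$ has rank at most one exactly when $F=0$. In that case the rank is one and the kernel is $v^\perp$. By (S1), the multiple eigenvalues are the real zeros of $F$, and they are double.

By (h2), all zeros of $F$ lie in $|y_i|\le r/20$. By Cauchy's estimate, $y\mapsto y-F(y)$ is a contraction of $\{|y_i|\le r/2\}$ with constant $1/10$, and it preserves real points. So $F$ has exactly one zero $p_\star$, and it is real. There $|dF|\ge\frac12|dy|$.

At $p_\star$ the vectors $u=v_2e_1-v_1e_2$ and $u'=v_3e_1-v_1e_3$ lie in $\ker h$. The derivative of the first term in \eqref{rankone} vanishes as a form on $v^\perp$. Therefore
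\[
u^t(dh)u'=v_2v_3\,dF_1,
\]
and likewise for $dF_2$ and $dF_3$. Now evaluate the differentials on a real tangent vector $(\kappa,e)$, and choose any $\lambda>0$ as in the statement. The form $dh$ on $\ker h$ has norm at least $c\lambda^4|dF|\ge c\lambda^5|\kappa|$. By (S2), the form $\kappa\cdot\nabla_kH-e$ on the eigenspace has norm at least $c\lambda^7|\kappa|$. For $e=w\cdot\kappa$ this norm is $\sqrt{\cQ(\kappa)}$. So $p_\star$ is a Dirac point.

Finally, the non-zero eigenvalue of $h$ has modulus at least $\lambda^5$. By (S3), with $B=H(k_\star)-E_\star$,
\[
\dist(\psi,\ker B)\le(\lambda^{-7}+\lambda^{-1})\|B\psi\| .
\]
This bounds from below the distance from $E_\star$ to the rest of the spectrum.
\end{proof}

\section{Main Theorems: the number of Dirac points}\label{sec5}

We say that a set $\cT$ of triangles {\it carries Dirac points} if there is an injective map $\tau\mapsto p_\star(\tau)=(k_\star,E_\star)$ from $\cT$ to the Dirac points of $H^{(\eps)}$ such that
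\[
\sqrt{E_\tau}\,|k_\star-k_\tau|+|E_\star-E_\tau|\le C .
\]

\begin{theorem}[Every lattice]\label{thmA}
Let $\Lambda$ be any lattice and let $V$ have a regular tail of Gevrey type. For almost every $\eps\in\R$ there is a set $\cT$ which carries Dirac points and omits only $o(E^2)$ of the triangles with $E_\tau\le E$. Consequently
\[
\liminf_{E\to\infty}\frac{\cN(E)}{n(E)^2}\ge1,
\]
and the quasi-momenta of the points $p_\star(\tau)$ are uniformly distributed in $\cB$.
\end{theorem}

\begin{theorem}[Almost every lattice]\label{thmB}
There is a set of lattices of full measure with the following property. Let $\Lambda$ belong to it, let $V$ have a regular tail, let $\eps\ne0$ be real, and put $b=c_0/50$. Then, for some $c>0$:
\begin{enumerate}
\item There is a set $\cT$ which carries Dirac points and omits only $O(E^{2-c})$ of the triangles with $E_\tau\le E$. Both consequences in Theorem \ref{thmA} follow.
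\item If $\tau\in\cT$ has vertices $\gamma_i$, the surfaces meeting at $p_\star(\tau)$ are $\mu_n$ and $\mu_{n+1}$, where
\[
n=\begin{cases}j(\tau)+1&\text{if }\eps V_{\gamma_1-\gamma_2}V_{\gamma_2-\gamma_3}V_{\gamma_3-\gamma_1}>0,\\ j(\tau)+2&\text{if }\eps V_{\gamma_1-\gamma_2}V_{\gamma_2-\gamma_3}V_{\gamma_3-\gamma_1}<0.\end{cases}
\]
\item All but $O(E^{2-c})$ of the Dirac points counted by $\cN_b(E)$ are of the form $p_\star(\tau)$.
\item If the tail is a power, or if $s\le b$, then
\[
\cN_b(E)=\Big(\frac{|\Omega|\,E}{4\pi}\Big)^2+O(E^{2-c}).
\]
\end{enumerate}
\end{theorem}

\begin{corollary}\label{corC}
In the setting of part 4, suppose that the $V_\gamma$ with $|\gamma|$ large are all $\le0$ or all $\ge0$. Let $D_n$ be the number of Dirac points between $\mu_n$ and $\mu_{n+1}$ that are counted by $\cN_b$. Then
\[
\sum_{n\le N}|D_n-2n|=O(N^{2-c}).
\]
\end{corollary}

\begin{remark}
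The set of lattices does not depend on $V$. In particular, Theorem \ref{thmB} applies to almost every uniform strain of a honeycomb potential with a regular tail. For $j(\tau)=0$, the rule in part 2 agrees with the one that \cite[Theorem 5.1]{FW} gives for small $\eps$.
\end{remark}

\subsection{Outline of the proofs}
Near $p_\tau$ three plane waves are resonant. For large $E_\tau$ their couplings are tiny, whatever the size of $\eps$. By \eqref{weight}, the product of two couplings is much smaller than the third, which is what (h2) requires. The danger is a fourth eigenvalue close to $p_\tau$.

For Theorem \ref{thmA} we show by arithmetic that a fourth {\it free} eigenvalue is rarely within $R^{-12}$. Cartan's estimate then transfers a weaker separation to almost every $\eps$. For Theorem \ref{thmB} we obtain a much larger separation by averaging over the lattice, and no $\eps$ has to be excluded. The same average controls the part of $(k,E)$-space where four or more waves interact. There we count Dirac points by B\'ezout's theorem.

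\section{Proof of Theorem \ref{thmA}}\label{sec6}

In this section $M=\log^4R$.

\subsection{Most triangles are admissible}
Call a triangle $\tau$ at scale $R$ {\it admissible} if
\begin{itemize}
\item[(A1)] its sides have length at least $R/\log R$ and do not belong to $\cZ$;
\item[(A2)] within distance $R^{1/10}$ of each vertex there is no other point of $S_M(p_\tau)$;
\item[(A3)] $|d_\zeta(p_\tau)|\ge R^{-12}$ for every $\zeta\in\Lambda^*$ that is not a vertex.
\end{itemize}
For the square lattice, Huxley and Konyagin \cite{HK} showed that few circles through three lattice points contain a fourth. We need a statement of this kind for every lattice, and for near coincidences.

\begin{proposition}\label{admissible}
For every lattice, all but $o(R^4)$ of the triangles at scale $R$ are admissible.
\end{proposition}
\begin{proof}
Take the vertices to be $z_1=0$, $z_2$, $z_3$, of size $O(R)$. Condition (A1) fails for $O(R^4/\log^2R+R^{4-c_0})$ triangles.

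{\it Condition (A2).} Suppose that it fails at the vertex $0$ because of a point $\gamma$. Then
\[
\big|2k_\tau\cdot\gamma+|\gamma|^2\big|\le M,\qquad2k_\tau\cdot z_2+|z_2|^2=0 .
\]
Fix $\gamma$. Only $O(R^{3/2})$ choices of $z_2$ make an angle less than $R^{-1/2}$ with $\pm\gamma$. For any other $z_2$, the point $k_\tau$ is confined to a segment of length $CMR^{1/2}$. Then $z_3$ lies within $CMR^{1/2}$ of a fixed circle, which leaves $O(MR^{3/2})$ choices. There are $O(R^{1/5})$ choices of $\gamma$. So (A2) fails for $O(MR^{37/10})$ triangles.

{\it Condition (A3).} Identify $\Lambda^*$ with $\Z^2$. Suppose that (A1) holds and that (A3) fails at $z_4$. By \eqref{four}, the integer symmetric matrix $\Gamma$ satisfies $\|\Gamma\|\le CR^4$ and $|\tr(Q\Gamma)|\le CR^{-10}$. Any three such matrices, viewed as vectors in $\Z^3$, have determinant $O(R^{-2})$, hence zero. So all of them lie in one plane. Taking a cross product, we find a non-zero quadratic form $Q'$ with integer coefficients of size $O(R^8)$ such that
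\[
\sum_j\lambda_jQ'(z_j)=0\quad\text{for all the quadruples in question.}
\]
This relation is unchanged when the four points are translated.

Write $gz_4=m_1z_1+m_2z_2+m_3z_3$, with coprime integers $m_i$ of sum $g\ge1$. Then $g$ divides $D=|z_2\wedge z_3|$. By (A1), $D\ge cR^2/\log^3R$, so $|m_i|\le Cg\log^3R$. Our relation reads
\begin{equation}\label{rel}
gQ'(z_4)=m_2Q'(z_2)+m_3Q'(z_3).
\end{equation}
Multiply by $m_3$ and reduce modulo $g$. Since $m_3z_3\equiv-m_2z_2$ and $m_2+m_3\equiv-m_1$, we find $g\mid m_1m_2Q'(z_2)$. By symmetry, $g\mid m_im_jQ'(z_i-z_j)$ for each pair $i\ne j$. A prime dividing $g$ divides at most one of the $m_i$. Hence
\begin{equation}\label{gcd}
g\le\prod_{i<j}\gcd\big(D,Q'(z_i-z_j)\big).
\end{equation}

We claim that each factor in \eqref{gcd} is at most $R^{1/10}$, outside $o(R^4)$ triangles. By symmetry it is enough to consider $Q'(z_2)$. Discard the $O(R^{2-1/20})$ vectors $z_2$ for which $Q'(z_2)=0$ or whose coordinates have a common factor greater than $R^{1/20}$. For any other $z_2$, the integer $Q'(z_2)$ has $R^{o(1)}$ divisors. For each divisor $q>R^{1/10}$, the condition $q\mid z_2\wedge z_3$ confines $z_3$ to a sublattice of index at least $R^{1/20}$. This leaves $O(R^{2-1/20})$ choices of $z_3$, and the claim follows.

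We may thus assume $g\le R^{3/10}$, which leaves $R^{9/10+o(1)}$ triples $(m_1,m_2,m_3)$. Fix one, and put $a=m_2/g$ and $a'=m_3/g$. Writing $Q'(\cdot,\cdot)$ for the bilinear form of $Q'$, we turn \eqref{rel} into
\[
(a^2-a)Q'(z_2)+2aa'Q'(z_2,z_3)+(a'^2-a')Q'(z_3)=0 .
\]
As $z_4$ is not a vertex, $(a,a')$ is none of $(0,0)$, $(1,0)$, $(0,1)$. So the left side is a non-zero polynomial in $(z_2,z_3)$, and it has $O(R^3)$ zeros in our range. The total, $R^{39/10+o(1)}$, is $o(R^4)$.
\end{proof}

\subsection{Excluding a null set of couplings}\label{sec62}
Fix $K\ge1$. Let $\tau$ be admissible, with vertex set $A=\{\gamma_1,\gamma_2,\gamma_3\}$. Put $S=S_M(p_\tau)$, so that $|S|\le CR$, and write $\rho_{ij}=\rho(\gamma_i-\gamma_j)$.

Join two points of $S$ when their distance is at most $R^{1/10}$, and call the connected components {\it blocks}. By (A2), each vertex is a block by itself. Three points of $S$ with mutual distances at most $2R^{1/10}$ lie in a strip of width $O(R^{-4/5})$. They span an area $o(1)$, and so they are collinear. Hence every block lies on a line. By \eqref{line}, it has at most $C\log^2R$ points.

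Apply Proposition \ref{first} at $p_\tau$, for $|\eps|\le6K$. By Lemma \ref{coords} with $\ell=\log R$, the matrix $\cM$ is holomorphic on $\{|d_i|\le1\}$. There $|T_{ii}|\le C\log^{-3}R$. By Cauchy's estimate and the contraction principle, the functions
\[
y_i=\cM_{ii}=d_i+T_{ii}
\]
are holomorphic coordinates, whose range includes $\{|y_i|<1/4\}$. Let $p(\eps)$ be the point $y=0$. It is holomorphic in $\eps$, it is real for real $\eps$, and $p(0)=p_\tau$.

Let $\cM_X$ be the square block of $\cM$ indexed by a block $X\subset S\setminus A$. Consider the holomorphic functions
\[
f_X(\eps)=\det\cM_X(p(\eps),\eps),\qquad f_{ij}(\eps)=\frac{T_{ij}(p(\eps),\eps)}{\eps\,\rho_{ij}}\quad(i\ne j).
\]
By (A3), $|f_X(0)|\ge R^{-12|X|}$. By (A1), $|f_{ij}(0)|\ge cR^{-1/100}$. Also $|f_X|\le(CM)^{|X|}|X|!$ and $|f_{ij}|\le C$. So each of these functions satisfies
\[
|f(0)|\ge e^{-C\log^3R},\qquad\sup|f|\le e^{C\log^3R}.
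\]

We use Cartan's estimate in the following form \cite[Lecture 11]{Levin}. {\it Let $f$ be holomorphic for $|\eps|\le6K$, with $\sup|f|\le e^N|f(0)|$, and let $0<u<1/2$. Then $|f(\eps)|\ge u^{CN}|f(0)|$ on $[-K,K]$ outside a set of measure $CKu$.}

Take $u=R^{-6}$. There are $O(R^5)$ functions in all at scale $R$, and $\sum1/R$ converges over the powers of two. By the Borel-Cantelli lemma, for almost every $\eps\in[-K,K]$, all large $R$ and all admissible $\tau$ at scale $R$,
\begin{equation}\label{cartan}
|f_X(\eps)|,\ |f_{ij}(\eps)|\ge e^{-C\log^4R}.
\end{equation}
Fix such an $\eps\ne0$.

\subsection{Construction of the Dirac points}
Put $Y=\exp(\log^5R)$ and $\cP=\{|y_i|<Y^{-2}\}$. By \eqref{cartan} and Cauchy's estimate, on $\cP$ we have
\begin{equation}\label{lower}
|\det\cM_X|\ge e^{-C\log^4R},\qquad|T_{ij}|\ge2\rho_{ij}/Y .
\end{equation}
Let $G$ be the direct sum of the matrices $\cM_X^{-1}$. Every term in the $(\zeta,\zeta')$ cofactor of $\cM_X$ contains a chain of entries joining $\zeta$ to $\zeta'$. By subadditivity and \eqref{lower},
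\[
|G_{\zeta\zeta'}|\le Y\exp(-\sigma\|\zeta-\zeta'\|^s).
\]

Let $W$ consist of the entries of $\cM$ that join different blocks. Each of them bridges a distance greater than $R^{1/10}$, so $\|GW\|\le Y^{-20}$. Hence $\cM_{S\setminus A}$ is invertible, and the Schur complement onto $A$ is
\[
h=\cM_A+\sum_{n\ge1}W(-GW)^n .
\]
If $u_0$ is the longest of the vectors $u_0,\dots,u_m$, the concavity of $t^s$ gives
\begin{equation}\label{gain}
\sum_{\nu\ge0}\|u_\nu\|^s\ge\Big\|\sum_{\nu\ge0}u_\nu\Big\|^s+(1-s)\sum_{\nu\ge1}\|u_\nu\|^s .
\end{equation}
An entry of $W(GW)^n$ is a sum over at most $(CR)^{2n}$ paths, each with $n+1$ steps longer than $R^{1/10}$. By \eqref{gain}, its $(i,j)$ entry is at most
\[
C\,\big(CR^2Ye^{-cR^{s/10}}\big)^n\exp(-\sigma\|\gamma_i-\gamma_j\|^s).
\]
The last factor is at most $CR^\alpha\rho_{ij}$. Hence $|h_{ij}-\cM_{ij}|\le Y^{-10}\rho_{ij}$ for all $i$ and $j$, including $i=j$. By \eqref{lower}, $|h_{ij}|\ge\rho_{ij}/Y$ for $i\ne j$, which is (h1). By \eqref{gain} and (A1),
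\[
|h_{ij}h_{il}/h_{jl}|\le CYR^\alpha e^{-c(R/\log R)^s}\le Y^{-10}.
\]
So $|F_i-y_i|\le2Y^{-10}$, which gives (h2). Theorem \ref{three} yields a Dirac point $p_\star(\tau)\in\cP$. There $|d_i|\le C\log^{-3}R$, so Lemma \ref{coords} places it as close to $p_\tau$ as required.

It remains to prove injectivity. At $p_\star(\tau)$, the estimates above, Lemma \ref{schur} and (S5) give
\[
\|h\|\le Y^{-9},\qquad\|Ju-u\|=o(1)\|u\|\ \ (u\in\C^A),\qquad\|B_\perp^{-1}\|\le Y^2 .
\]
Suppose that another vertex set $A'$ gives the same point. Its scale is within a factor of two of $R$. Take $\zeta\in A'\setminus A$ and put $\psi=J'e_\zeta$, where $J'$ belongs to $A'$. Then $\|B\psi\|\le Y^{-8}$ and $\|\psi-e_\zeta\|=o(1)$. In particular $\psi|_A=o(1)$. Now (S3) for $A$ gives $\|\psi\|=o(1)$, a contradiction.

Let $\cT$ be the set of admissible triangles of sufficiently large scale. Since $K$ was arbitrary, Theorem \ref{thmA} follows from Propositions \ref{admissible} and \ref{count}. \qed

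\section{Proof of Theorem \ref{thmB}: existence}\label{sec7}

From now on we absorb $\eps$ into $V$.

\subsection{A property of almost every lattice}
Let $q_L(p)$ be the number of ordered quadruples in $S_L(p)$ with no three points collinear. Put $X_R=\cB\times[R^2,4R^2)$.

\begin{proposition}\label{lattice}
For almost every lattice there is a constant $C$ such that
\begin{equation}\label{L}
\int_{X_R}q_L(p)\,dp\le CL^4R^2\log^6R\qquad\text{for }R=2,4,8,\dots\text{ and }R^{-1}\le L\le R .
\end{equation}
\end{proposition}
\begin{proof}
Let $Q$ range over a compact set of positive forms. Translate the first point of each quadruple to $0$. The integral is then at most the sum, over $z_2,z_3,z_4$ of size $O(R)$ with all $\lambda_j\ne0$, of the volume of
\[
\{p\in\R^3:|d_{z_j}(p)|\le L,\ j=1,\dots,4\}.
\]
The $d_{z_j}$ are affine functions of $k$ and $|k|^2-E$. Using the three points that span the largest triangle, we see that this volume is at most $CL^3/\max|\lambda_j|$. By \eqref{four}, the set is empty unless $|\tr(Q\Gamma)|\le4L\max|\lambda_j|$. The forms $Q$ with this property have measure at most $CL\max|\lambda_j|/\|\Gamma\|$. So the mean of the integral over $Q$ is at most $CL^4\sum\|\Gamma\|^{-1}$.

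By \eqref{four} again,
\[
\|\Gamma\|^{-1}\le|\lambda_1\lambda_2\lambda_3\lambda_4|^{-1/2}\le|\lambda_1\lambda_2|^{-1}+|\lambda_3\lambda_4|^{-1}.
\]
A relabeling of the points exchanges the last two terms, so we treat the second. Write $z_2=gz$ with $z$ primitive. Each value of $z\wedge z_3$ is taken by $O(R/|z|)$ points $z_3$. Hence $\sum_{z_3}|\lambda_4|^{-1}\le CR\log R/|z_2|$, and the same bound holds for $\sum_{z_4}|\lambda_3|^{-1}$. Summing the product over $z_2$ gives $CR^2\log^3R$.

By Chebyshev's inequality, for given $R$ and $L$ the bound \eqref{L} with $C=1$ fails on a set of $Q$ of measure $O(\log^{-3}R)$. These measures have a finite sum over all powers of two $R$ and $L$ in the stated range. The Borel-Cantelli lemma and monotonicity in $L$ complete the proof.
\end{proof}

The lattices of Theorem \ref{thmB} are those which satisfy \eqref{L} and in which no four points are concyclic. Fix one.

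\subsection{Regular points}
Put $M=R^{1/8}$ and $\eta=R^{-1/20}$. Call a real point $p$ at scale $R$ {\it regular} if
\begin{itemize}
\item[(R1)] distinct points of $S_M(p)$ are at distance at least $R^{5/8}$;
\item[(R2)] distinct points of $S_1(p)$ are at distance at least $R^{99/100}$, and their difference is not in $\cZ$;
\item[(R3)] $S_\eta(p)$ has at most three points.
\end{itemize}

Represent $\cB$ by a parallelogram. Cut $X_R$ into $3R^4$ congruent {\it boxes}, by dividing each side of $\cB$ into $R$ parts and the energy range into unit intervals. If $|d_\gamma|\le R$ somewhere in a box, then $d_\gamma$ varies by $O(1)$ over that box. Call a box {\it bad} if it contains a point that is not regular. For a box with center $p_0$ put
\[
m=|S_{M_0}(p_0)|,\qquad M_0=\log^2R .
\]

\begin{proposition}\label{bad}
At scale $R$ we have $\ \sum_{\rm bad\ boxes}m^3\le CR^{4-c_0/4}\log^{11}R$.
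\end{proposition}
\begin{proof}
We first count the bad boxes. Fix $\gamma\ne0$ and $L\le R$. The set of $p\in X_R$ for which $S_L(p)$ contains two points differing by $\gamma$ has volume at most $CL^2R/|\gamma|$. Indeed, translate one of the points to $0$. Then $E$ lies within $L$ of $|k|^2$, and $k$ lies in a strip of width $2L/|\gamma|$ inside a disc of radius $3R$.

If (R1) fails somewhere in a box, then $S_{2M}$ contains a close pair throughout the box. Summing over $|\gamma|<R^{5/8}$, we find that such boxes have total volume $O(R^{2-1/8})$. In the same way, with $L=C$, the boxes in which (R2) fails have volume $O(R^{2-1/100}+R^{2-c_0})$. Each box has volume $|\cB|R^{-2}$.

Suppose that (R1) holds at $p$ and (R3) fails. By \eqref{line}, no three points of $S_\eta(p)$ are collinear. Shrink the box toward $p$ by the factor $c\eta$. On the resulting set, of volume $c\eta^3R^{-2}$, we have $q_{2\eta}\ge1$. By \eqref{L}, there are at most $C\eta R^4\log^6R$ such boxes. Altogether there are $O(R^{4-c_0})$ bad boxes.

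Next, for every $p$ in a box we have $S_{M_0}(p_0)\subset S_{2M_0}(p)$. By \eqref{line}, a line contains at most $C\sqrt{M_0}$ of these points. Choosing a quadruple one point at a time, we get $m^4\le C(M_0^2+q_{2M_0}(p))$. By \eqref{L}, the sum of $m^4$ over all boxes is at most $CR^4\log^{14}R$. H\"older's inequality finishes the proof.
\end{proof}

A box contains $p_\tau$ for at most $m^3$ triangles $\tau$. Summing over scales, we find that
\begin{equation}\label{omit}
\#\{\tau:E_\tau\le E,\ p_\tau\text{ is not regular}\}=O(E^{2-c}).
\end{equation}

\subsection{Band crossings near regular points}

\begin{proposition}\label{regular}
Let $p_0$ be regular, at a large scale $R$, and put $A=S_\eta(p_0)$. Consider the condition
\begin{equation}\label{triple}
A=\{\gamma_1,\gamma_2,\gamma_3\}\quad\text{and}\quad|d_i(p_0)|\le2R^{-1/9},\ \ i=1,2,3 .
\end{equation}
\begin{enumerate}
\item If $E_0$ is a multiple eigenvalue of $H(k_0)$, then \eqref{triple} holds.
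\item If \eqref{triple} holds, then $\cP=\{|d_i|<R^{-1/12}\}$ contains exactly one real point $p_\star$ at which $E$ is a multiple eigenvalue of $H(k)$. It is a Dirac point. There $|d_i|\le2R^{-1/9}$, while $|d_\zeta|\ge\eta/2$ for $\zeta\notin A$.
\item The opening of $p_\star$ is at least $R^{-C}\exp(-C\sigma R^s)$. The number of eigenvalues of $H(k_\star)$ below $E_\star$ is
\[
\#\{\zeta\notin A:d_\zeta(p_0)<0\},
\]
increased by one if $V_{\gamma_1-\gamma_2}V_{\gamma_2-\gamma_3}V_{\gamma_3-\gamma_1}<0$.
\end{enumerate}
\end{proposition}
\begin{proof}
We work in the complex neighborhood $R|k-k_0|+|E-E_0|\le c\eta$. Reduce first onto $S=S_M(p_0)$ by Proposition \ref{first}, with $\theta\le CR^{-1/8}\log R$. For $\zeta\in S\setminus A$, both $d_\zeta$ and $\cM_{\zeta\zeta}$ differ from $d_\zeta(p_0)$ by less than $\eta/2$.

By (R1), $|S|\le CR^{3/8}$. So Lemma \ref{schur} applies to $\cM$ and $A$, with
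\[
\theta\le C|S|R^{-5/8}\eta^{-1}\le CR^{-1/5}.
\]
The resulting Schur complement $h$ onto $A$ satisfies
\[
|h_{\gamma\gamma'}-d_\gamma\delta_{\gamma\gamma'}-V_{\gamma-\gamma'}|\le R^{-1/9}\rho(\gamma-\gamma').
\]
By (R2), for distinct $\gamma,\gamma'\in A$,
\begin{equation}\label{hoff}
cR^{-1/100}\rho(\gamma-\gamma')\le|h_{\gamma\gamma'}|\le C\rho(\gamma-\gamma'),
\end{equation}
and at real points $h_{\gamma\gamma'}$ has the sign of $V_{\gamma-\gamma'}$. If $|A|=3$, then \eqref{weight} and (R2) give $|h_{ij}h_{il}/h_{jl}|\le CR^{-49/50}$. Hence
\begin{equation}\label{Fd}
|F_i-d_i|\le2R^{-1/9}.
\end{equation}

A multiple eigenvalue means that $\dim\ker h\ge2$. By \eqref{hoff} this is impossible if $|A|\le2$. By (R3) we then have $|A|=3$ and $F(p_0)=0$. With \eqref{Fd}, this proves part 1.

Assume \eqref{triple}. Apply Lemma \ref{coords} with $\ell=R^{1/100}$. Since $\frac1{12}-\frac1{50}>\frac1{20}$, the set $\cP$ lies in our neighborhood. By \eqref{hoff} and \eqref{Fd}, Theorem \ref{three} applies with $y_i=d_i$. This proves part 2.

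By Lemma \ref{schur} and (S5), $\|J\|\le C$ and $\|B_\perp^{-1}\|\le R$. So in Theorem \ref{three} we may take $\lambda=cR^{-1}\min_{i\ne j}\rho(\gamma_i-\gamma_j)$, which gives the opening. For the count of eigenvalues, apply (S4) and Lemma \ref{schur} to each of the two reductions, and use the sign of the non-zero eigenvalue of $h$.
\end{proof}

Let $\cT$ be the set of triangles of sufficiently large scale for which $p_\tau$ is regular. For $\tau\in\cT$, (R3) shows that \eqref{triple} holds at $p_\tau$. So Proposition \ref{regular} gives a Dirac point $p_\star(\tau)$, and Lemma \ref{coords} places it as close to $p_\tau$ as required. The vertices of $\tau$ are the three points $\gamma$ with the smallest $|d_\gamma(p_\star(\tau))|$, so the map is injective. Together with \eqref{omit} and Proposition \ref{count}, this proves parts 1 and 2 of Theorem \ref{thmB}.

\section{Proof of Theorem \ref{thmB}: the upper bound}\label{sec8}

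Consider first a Dirac point $p$ that is regular and of large scale. By Proposition \ref{regular}, the set $S_\eta(p)$ is a triangle $\tau$, and $|E-E_\tau|\le1$. Two such points with the same triangle have scales within a factor of two of each other. Each then lies in the set $\cP$ of the other, so they coincide. For the same reason $p=p_\star(\tau)$ if $\tau\in\cT$. By \eqref{omit}, only $O(E^{2-c})$ regular Dirac points below $E$ are not of the form $p_\star(\tau)$.

All other Dirac points of large scale lie in bad boxes. We count them by polynomial approximation, in the spirit of Yomdin \cite{Yomdin}.

\begin{proposition}\label{bezout}
Let $0<\delta\le1/R$. A box at scale $R$ contains at most $C\,m^3\log^3(1/\delta)$ Dirac points of opening at least $\delta$.
\end{proposition}
\begin{proof}
Apply Proposition \ref{first} at the center $p_0$ of the box, with $M=M_0$. Use the coordinates $y=(R(k-k_0),E-E_0)$, in which the box lies in a ball $|y|\le C_1$. The $m\times m$ matrix $\cM(y)$ is holomorphic for $|y|\le cM_0$, and $\|\cM\|\le R^C$ there. Its Taylor polynomial $\cM_\nu$ of degree $\nu$ therefore satisfies
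\[
\|\cM-\cM_\nu\|\le R^C2^{-\nu}\qquad\text{for }|y|\le2C_1 .
\]
Let $y_\star$ be a Dirac point in the box, of opening at least $\delta$. Put $B=H(k_\star)-E_\star$ and $\cK=\ker\cM(y_\star)$.

{\it The non-zero eigenvalues of $\cM(y_\star)$ have modulus at least $\delta$.} Indeed, for $u\perp\cK$,
\[
\|\cM u\|=\|BJu\|\ge\delta\dist(Ju,J\cK)\ge\delta\|u\| .
\]

{\it The derivative on $\cK$ is invertible.} Let $N$ be the norm of the form $d\cM$ on $\cK$, evaluated on a real tangent vector $(\kappa,e)$. By (S1) and (S2), $N$ is at least the norm of $\kappa\cdot\nabla_kH-e$ on the eigenspace. Hence
\[
N\ge|w\cdot\kappa-e|+\delta|\kappa| .
\]
The kinetic energy of a normalized eigenvector is $O(R^2)$, so $|w|\le CR$. It follows that $|dy|\le CRN/\delta$. Thus $d\cM|_{\cK}$, a linear map from $\C^3$ to the symmetric $2\times2$ matrices, has an inverse of norm at most $\delta^{-C}$.

Let $\cF$ and $\cF_\nu$ be the Schur complements of $\cM$ and $\cM_\nu$ onto $\cK$. By the first claim, if $2^{-\nu}$ is less than a large power of $\delta$, both are holomorphic on a ball $|y-y_\star|\le\delta^{C}$. There
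\[
\|\cF\|\le\delta^{-C},\qquad\|\cF-\cF_\nu\|\le\delta^{-C}2^{-\nu}.
\]
Their zeros are the points where $\cM$ and $\cM_\nu$, respectively, have corank at least two. Also $\cF(y_\star)=0$ and $d\cF(y_\star)=d\cM|_{\cK}$.

By the second claim and Cauchy's estimate, $d\cF(y_\star)^{-1}d\cF$ is within $1/4$ of the identity on a ball of radius $\varrho=\delta^{C_2}$ about $y_\star$. So $y_\star$ is the only zero of $\cF$ in this ball. Take $\nu$ to be an integer of size $C_3\log(1/\delta)$, with $C_3$ large. By the contraction principle, $\cF_\nu$ has exactly one zero in the ball, and it lies within $\varrho/3$ of $y_\star$. The constants do not depend on $y_\star$.

Distinct Dirac points therefore give distinct isolated points of the set
\[
\{y\in\C^3:\ \operatorname{corank}\cM_\nu(y)\ge2\}.
\]
This set is defined by minors, which are polynomials of degree at most $m\nu$. By B\'ezout's inequality \cite{Heintz}, polynomials of degree at most $D$ on $\C^3$ have at most $D^3$ isolated common zeros. Hence there are at most $(m\nu)^3$ Dirac points.
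\end{proof}

Apply Proposition \ref{bezout} with $\delta=\exp(-(5R^2)^b)$. By Proposition \ref{bad}, the bad boxes at scale $R$ contain at most
\[
CR^{6b}R^{4-c_0/4}\log^{11}R\le CR^{4-c_0/8}
\]
of the points counted by $\cN_b$. A bounded range of energies contributes finitely many. Summing over scales proves part 3 of Theorem \ref{thmB}.

Suppose that $\sigma=0$ or $s\le b$. By part 3 of Proposition \ref{regular}, the opening of $p_\star(\tau)$ exceeds $\exp(-\la E_\star\ra^b)$ for all but finitely many $\tau\in\cT$. Part 4 now follows from parts 1 and 3 and Proposition \ref{count}. This completes the proof of Theorem \ref{thmB}. \qed

\medskip
\noindent{\it Proof of Corollary \ref{corC}.} The sides of a triangle in $\cT$ are long and not in $\cZ$. So the product in part 2 of Theorem \ref{thmB} has the same sign for all but finitely many $\tau\in\cT$. By Proposition \ref{count}, the rule of part 2 assigns exactly $2n$ triangles to the pair $(\mu_n,\mu_{n+1})$ if this sign is positive, and $2n-2$ if it is negative. For $n\le N$, all these triangles and all Dirac points between $\mu_n$ and $\mu_{n+1}$ have energy at most $CN$. By parts 1 and 3, the total number of exceptions is $O(N^{2-c})$. \qed

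\end{document}
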